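\documentclass[11pt,reqno]{amsproc}

\title[]{Global regularity for the critical Euler--Boussinesq system in bounded domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{times}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\numberwithin{equation}{section}


\begin{document}

\begin{abstract}
We show that the two-dimensional inviscid Boussinesq system with critical thermal diffusion, given by the square root of the Dirichlet or Neumann Laplacian, is globally well-posed for large data in every smooth bounded domain. The result covers Yudovich and classical solutions, all subcritical powers, and diffusions that are supercritical by a full logarithm. The proof rests on an endpoint commutator estimate, valid up to the boundary, between Riesz transforms and tangent vector fields.
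\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\Omega\subset\R^2$ is a bounded connected domain of class $C^\infty$, not necessarily simply connected, with outer normal $n$. The Euler--Boussinesq system for a velocity $u$, a pressure $\Pi$ and a temperature $\theta$ reads
\begin{equation}\label{EB}
\begin{cases}
\pa_tu+u\cdot\na u+\na\Pi=\theta e_2,\qquad \dv u=0,\qquad u\cdot n|_{\pa\Omega}=0,\\
\pa_t\theta+u\cdot\na\theta+\cL\theta=0.
\end{cases}
\end{equation}
We write $A$ for $-\Delta$ with either homogeneous Dirichlet or homogeneous Neumann conditions, and $\Lambda=\sqrt A$. The system is called critical when $\cL=\kappa\Lambda$ with $\kappa>0$. In that case the diffusion gains exactly the one derivative which is lost in the equation
\[
\pa_t\omega+u\cdot\na\omega=\pa_1\theta
\]
for the vorticity $\omega=\curl u=\pa_1u_2-\pa_2u_1$.

More generally, we take $\cL=\Phi(A)$, where $\Phi$ is a Bernstein function vanishing at zero:
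\[
\Phi(z)=b_0z+\int_0^\infty(1-e^{-rz})\,\nu(dr),\qquad b_0\ge0,\quad \nu\ge 0,\quad\int_0^\infty\min\{1,r\}\,\nu(dr)<\infty.
\]
We call $\cL$ \emph{admissible} if there is a continuous nondecreasing function $\ell:[1,\infty)\to[1,\infty)$, with $\ell(\xi)\le C_\eps\xi^\eps$ for every $\eps>0$, such that
\begin{equation}\label{adm}
\Phi(\xi^2)\ge\frac{\xi}{\ell(\xi)}\quad\text{for }\xi\ge1,\qquad\qquad\int_1^\infty\frac{d\xi}{\xi\,\ell(\xi)}=\infty.
\end{equation}
The main examples are
\begin{equation}\label{examples}
\kappa\Lambda^\beta\quad(1\le\beta\le2)\qquad\text{and}\qquad\frac{\kappa\Lambda}{\log^a(\lambda+\Lambda)}\quad(0\le a\le1,\ \lambda>1).
\end{equation}

Let $Y$ be the Yudovich space of divergence-free fields, tangent to $\pa\Omega$, for which $\|u\|_Y=\|u\|_{L^2}+\|\curl u\|_{L^\infty}$ is finite. For $s\in(0,2)\setminus\{1\}$, let $X^s$ consist of the functions in the H\"older space $C^s(\overline\Omega)$ that obey the boundary condition. This means $f|_{\pa\Omega}=0$ in the Dirichlet case. In the Neumann case it means $\pa_nf|_{\pa\Omega}=0$ if $s>1$, and no condition if $s<1$.

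Our main result is global well-posedness, with no restriction on the size of the data.

\begin{theo}\label{main}
Let $\cL$ be admissible, for instance $\cL=\kappa\Lambda$. Let $u_0\in Y$ and $\theta_0\in X^\sigma$ with $\sigma\in(0,1)$.

1. For every $T>0$, the system \eqref{EB} has exactly one solution with data $(u_0,\theta_0)$ such that
\[
u\in L^\infty([0,T];Y),\qquad\theta\in L^\infty([0,T]\times\Omega).
\]
It satisfies
\[
\theta\in L^\infty([0,T];X^\sigma)\cap L^1([0,T];X^{1+\gamma})\qquad\text{for all }\gamma\in(0,\sigma),
\]
and $\theta\in L^\infty([t_0,T];X^{1+\gamma})$ for all $\gamma\in(0,1)$ and $t_0\in(0,T)$.

2. If in addition $u_0\in C^{1+\gamma}(\overline\Omega)$ and $\theta_0\in X^{1+\gamma}$ for some $\gamma\in(0,1)$, then
\[
u,\ \theta\in L^\infty([0,T];C^{1+\gamma}(\overline\Omega))\qquad\text{for every }T>0.
\]
\end{theo}

In the critical case the $L^p$ norms of the velocity gradient grow at most exponentially, at a rate which involves no derivative of the data.

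\begin{theo}\label{growth}
Let $\cL=\kappa\Lambda$ and $p\in(2,\infty)$. There is $C=C(\Omega,p)$ such that the solutions of Theorem \ref{main} obey
\[
\|u(t)\|_{W^{1,p}}\le C\Big(\|u_0\|_{W^{1,p}}+(t+\kappa^{-1})\|\theta_0\|_{L^\infty}\Big)\exp\big(C\kappa^{-1}\|\theta_0\|_{L^\infty}t\big),\qquad t\ge0.
\]
\end{theo}

Both theorems depend on a commutator estimate for operators of Riesz type. We denote by $V^p$ the space of divergence-free fields in $W^{1,p}(\Omega)$ which are tangent to $\pa\Omega$.

\begin{theo}\label{comm}
Let $p\in(2,\infty)$. Let $\mu$ be a nonnegative measure with compact support in $(0,1]$ such that $\mu((0,\tau])\le\sqrt\tau$ for all $\tau>0$, and put $R=\int\na e^{-\tau A}\,\mu(d\tau)$. Then, for $u\in V^p$ and $f\in L^\infty(\Omega)$,
\begin{equation}\label{comm:est}
\|Rf\|_{L^p}\le C\|f\|_{L^\infty},\qquad\|[u\cdot\na,R]f\|_{L^p}\le C\|u\|_{W^{1,p}}\|f\|_{L^\infty},
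\end{equation}
where $C$ depends only on $\Omega$ and $p$. The same inequalities hold for the Riesz transform
\[
R=\na\Lambda^{-1}=\int_0^\infty\na e^{-\tau A}\frac{d\tau}{\sqrt{\pi\tau}}
\]
and all $f\in X^s$, $s\in(1,2)$.
\end{theo}

The Boussinesq system describes convection driven by buoyancy, and it is a standard model for axisymmetric Euler flows with swirl. When $\cL=0$, singularities form in finite time at a solid wall (\cite{CH1,CH2}). It is therefore natural to ask how much thermal diffusion prevents them.

In $\R^2$, global regularity was proved for $\cL=-\Delta$ in \cite{Chae}, with Yudovich data in \cite{DP}, and for $\cL=\Lambda^\beta$, $1<\beta<2$, in \cite{HZ}. The critical case is a theorem of Hmidi, Keraani and Rousset \cite{HKR}. Hmidi \cite{Hm} extended it to the logarithmic diffusions in \eqref{examples} with $a\le\frac12$. Ye \cite{Ye} treated the critical B\'enard system with Yudovich data, using the planar version of \eqref{comm:est}, which he derived from \cite{Li}. We refer to \cite{LWXY} for the present state of the planar theory with fractional dissipation in both equations.

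In bounded domains, global well-posedness of \eqref{EB} is known for the full Laplacian: see \cite{Zhao} for smooth data and \cite{Hu,ZL} for Yudovich data. We know of no earlier large data result for $\cL=\Lambda^\beta$ with $\beta<2$. Theorem \ref{main} covers the whole range $1\le\beta\le2$, for both boundary conditions. It also allows $a\le1$, in place of the condition $a\le\frac12$ required by \cite{Hm} in the plane. An integral condition like the one in \eqref{adm} appears in \cite{DKSV} for slightly supercritical active scalars. We make no claim about its necessity, or about $\beta<1$.

The planar proofs use Littlewood--Paley theory and the fact that $\Lambda$ commutes with derivatives. In a domain, the commutator $[\na,\Lambda]$ is singular at the boundary (\cite{CI}). For the critical SQG equation this obstacle was overcome in \cite{CIN}, by flattening the boundary and extending the equation across it.

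We start instead from the observation on which Constantin and Nguyen \cite{CN} based their construction of strong solutions of SQG. If $u$ is tangent to the boundary and $f$ vanishes there, then $u\cdot\na f$ vanishes there too. Consequently $u\cdot\na$ can be commuted with one full Laplacian, and no boundary term appears. As noted in \cite{CN}, this cannot be iterated. We use the fact that one commutation is enough to compute $[u\cdot\na,e^{-\tau A}]$, and that all the operators we need are superpositions of the $e^{-\tau A}$ and their derivatives. This has two consequences. First, $\|\theta\|_{C^{1+\gamma}}$ is bounded by a power of $\|u\|_{W^{1,p}}$, a version up to the boundary of the regularization studied in \cite{Sil}. Second, the part of the Riesz kernel created by the boundary has a cancellation along tangent fields, which leads to Theorem \ref{comm}. With these two facts we can estimate the unknown $\omega+\pa_1\cL^{-1}\theta$, which is taken from \cite{HKR,Hm}. The device of expressing a heat semigroup commutator through the symmetric gradient of the field was used earlier, in the theory of flows on metric measure spaces, by Ambrosio and Trevisan \cite{AT}.

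Section \ref{pre} collects what we need about the heat semigroup, subordination and the Euler equations. Sections \ref{sec:main}, \ref{sec:growth} and \ref{sec:comm} contain the proofs of Theorems \ref{main}, \ref{growth} and \ref{comm}. The last of these is independent of the other two theorems. Heat kernel bounds are derived in Appendix 1, and the linear temperature equation is solved in Appendix 2.

\section{Preliminaries}\label{pre}

Let $\{\phi_j\}$ be an orthonormal basis of $L^2(\Omega)$ with $A\phi_j=\lambda_j\phi_j$, and write $f_j=\int_\Omega f\phi_j\,dx$. Functions of $A$ act on these coefficients by multiplication. The domain $D(\Lambda)$ is $H^1_0(\Omega)$ in the Dirichlet case and $H^1(\Omega)$ in the Neumann case.

The semigroup $P_\tau=e^{-\tau A}$ consists of contractions of $L^\infty(\Omega)$. We split its kernel as
\[
K_\tau(x,y)=G_\tau(x-y)+J_\tau(x,y),\qquad G_\tau(z)=\frac1{4\pi\tau}e^{-|z|^2/4\tau},
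\]
and we set $d(x)=\dist(x,\pa\Omega)$ for $x\in\R^2$. The following bounds are classical. A proof is included in Appendix 1.

\begin{prop}\label{kernel}
For integers $j,k\ge0$ there are $C,c>0$ such that, for $x,y\in\Omega$ and $0<\tau\le1$,
\begin{align}
|\na_x^j\na_y^kK_\tau(x,y)|&\le C\tau^{-1-\frac{j+k}2}e^{-c|x-y|^2/\tau},\label{K}\\
|\na_x^j\na_y^kJ_\tau(x,y)|&\le C\tau^{-1-\frac{j+k}2}e^{-c(|x-y|^2+d(x)^2)/\tau}.\label{J}
\end{align}
If $\tau\ge1$ and $j+k\ge1$, then $|\na_x^j\na_y^kK_\tau(x,y)|\le Ce^{-c\tau}$.
\end{prop}

For a vector field $F$ we put $Q_\tau F(x)=\int_\Omega\na_yK_\tau(x,y)\cdot F(y)\,dy$. Proposition \ref{kernel} and the identity $\pa_\tau K_\tau=\Delta_xK_\tau$ give, for all $\tau>0$, $k\ge1$ and $p\in(2,\infty]$,
\begin{equation}\label{PQ}
\|\na^kP_\tau f\|_{L^\infty}\le C\tau^{-\frac k2}e^{-c\tau}\|f\|_{L^\infty},\qquad
\|Q_\tau F\|_{L^\infty}+\|\tau\pa_\tau Q_\tau F\|_{L^\infty}\le C\tau^{-\frac12-\frac1p}\|F\|_{L^p}.
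\end{equation}

For $f\in L^\infty(\Omega)$ and $s\in[0,2)$ we define
\[
[f]_s=\sup_{\tau>0}\tau^{1-\frac s2}\|AP_\tau f\|_{L^\infty}.
\]
Then $[f]_0\le C\|f\|_{L^\infty}$ and $[f]_{s/2}^2\le[f]_0[f]_s$. For $s\ne0,1$, the quantity $[f]_s$ is finite if and only if $f\in X^s$, and
\[
\|f\|_{X^s}:=\|f\|_{L^\infty}+[f]_s
\]
is equivalent on $X^s$ to the $C^s(\overline\Omega)$ norm (\cite[Theorems 3.1.29 and 3.1.30]{Lun}). Writing $\na^kP_\tau f=\int_\tau^\infty\na^kP_{r/2}AP_{r/2}f\,dr$ and using \eqref{PQ}, we obtain
\begin{equation}\label{grad}
\|\na^kP_\tau f\|_{L^\infty}\le C\tau^{\frac{s-k}2}e^{-c\tau}[f]_s\qquad\text{for integers }k>s.
\end{equation}

We turn to $\cL$. Complete Bernstein functions are preserved by composition and by $f(\xi)\mapsto\xi/f(\xi)$, and they include $\xi^a$, $0\le a\le1$, and $\log(\lambda+\xi)$ (\cite[Chapter 7]{SSV}). Hence the operators \eqref{examples} are admissible.

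For any admissible $\cL$ there are probability measures $\eta_t$ on $[0,\infty)$ (\cite[Chapter 5]{SSV}) such that, with $U=\int_0^\infty\eta_t\,dt$,
\begin{equation}\label{subord}
e^{-t\Phi(z)}=\int e^{-rz}\,\eta_t(dr),\qquad\frac1{\Phi(z)}=\int e^{-\tau z}\,U(d\tau),\qquad t,z>0.
\end{equation}
These measures do not charge $\{0\}$, because $\Phi(z)\to\infty$ as $z\to\infty$. In particular $e^{-t\cL}=\int P_r\,\eta_t(dr)$ is a contraction of $L^\infty$. Since $\Phi(z)\ge c_\eps z^{\frac12-\eps}$ for $z\ge1$, we have
\begin{equation}\label{moment}
\int r^{-\frac\alpha2}\,\eta_t(dr)=c_\alpha\int_0^\infty e^{-t\Phi(z)}z^{\frac\alpha2-1}\,dz\le C(1+t^{-b})\qquad\text{whenever }0<\alpha<b.
\end{equation}
If $0\le s_0\le s<2$, then $\tau^{1-\frac s2}(\tau+r)^{\frac{s_0}2-1}\le r^{-\frac{s-s_0}2}$. Therefore
\begin{equation}\label{free}
[e^{-t\cL}f]_s\le[f]_s,\qquad[e^{-t\cL}f]_s\le C(1+t^{-b})[f]_{s_0}\quad\text{if }0<s-s_0<b.
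\end{equation}
Taking $z=1/\tau$ in \eqref{subord} gives
\begin{equation}\label{U1}
U((0,\tau])\le\frac e{\Phi(1/\tau)}\le e\sqrt\tau\,\ell(\tau^{-\frac12}),\qquad0<\tau\le1.
\end{equation}
We sum over dyadic intervals, and use \eqref{subord} for $\tau>1$. For $\eps\in(0,\frac12)$, $h\in(0,1]$ and $c>0$ this yields
\begin{equation}\label{U2}
\int_{(0,h]}\tau^{\eps-\frac12}\,U(d\tau)\le Ch^{\frac\eps2},\qquad\int\tau^{\eps-\frac12}e^{-c\tau}\,U(d\tau)<\infty.
\end{equation}

Next we recall Yudovich's theory (\cite{Yud}, see also \cite{MP}). Fields in $Y$ are log-Lipschitz and satisfy
\begin{equation}\label{CZ}
\|u\|_{W^{1,q}}\le Cq\big(\|u\|_{L^2}+\|\curl u\|_{L^q}\big),\qquad2\le q<\infty,
\end{equation}
with $C=C(\Omega)$. A field $u\in L^\infty([0,T];Y)$ has a flow $Z_t$ of measure preserving homeomorphisms of $\overline\Omega$. The maps $Z_t$ and $Z_t^{-1}$ are H\"older continuous, uniformly for $t\in[0,T]$. Let $\mathbb P$ denote the Leray projector.

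\begin{theo}[Yudovich]\label{yud}
Let $u_0\in Y$ and $F\in L^\infty([0,T];L^2)$ with $\curl F\in L^1([0,T];L^\infty)$. There is a unique $u\in L^\infty([0,T];Y)\cap C([0,T];L^2)$ with $\pa_tu=\mathbb P(F-u\cdot\na u)$ and $u(0)=u_0$. It obeys
\begin{equation}\label{vort}
\|u(t)\|_{L^2}\le\|u_0\|_{L^2}+\int_0^t\|F\|_{L^2}\,dt',\qquad\omega(t)\circ Z_t=\omega_0+\int_0^t\curl F(t')\circ Z_{t'}\,dt'.
\end{equation}
\end{theo}

The theorem is usually stated for bounded $\curl F$. To obtain this version, replace $F$ by zero at the times when $\|\curl F\|_{L^\infty}>k$. By \eqref{vort}, the resulting solutions and their flows are precompact in the uniform norm, and one lets $k\to\infty$.

Given $u\in L^\infty([0,T];Y)$, a \emph{weak solution} of
\begin{equation}\label{lin}
\pa_t\theta+u\cdot\na\theta+\cL\theta=0,\qquad\theta(0)=\theta_0,
\end{equation}
is a function $\theta\in L^\infty([0,T]\times\Omega)$ whose coefficients are absolutely continuous, start from those of $\theta_0$, and satisfy
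\begin{equation}\label{weak}
\theta_j'+\Phi(\lambda_j)\theta_j=\int_\Omega\theta\,u\cdot\na\phi_j\,dx\qquad\text{for all }j.
\end{equation}
A solution of \eqref{EB} is a pair with $u\in L^\infty([0,T];Y)\cap C([0,T];L^2)$, $\pa_tu=\mathbb P(\theta e_2-u\cdot\na u)$, and $\theta$ a weak solution of \eqref{lin}.

We shall use an elementary energy inequality. Suppose that $\vartheta\in L^\infty([0,T];L^2)$ and $g\in L^1([0,T];L^2)$ satisfy $\vartheta_j'+\Phi(\lambda_j)\vartheta_j=g_j$ and $\vartheta_j(0)=0$ for all $j$. Multiplying by $\vartheta_j$, integrating and summing, we get
\begin{equation}\label{energy}
\|\vartheta(t)\|_{L^2}^2\le2\int_0^t\int_\Omega g\vartheta\,dx\,dt'.
\end{equation}

We end with some conventions.
\begin{itemize}
\item $(f,g)=\int_\Omega fg\,dx$, and $B(x,\rho)$ is the open disc in $\R^2$ with center $x$ and radius $\rho$.
\item For $u\in V^p$, $p>2$, and $f\in L^\infty$ we set $P_\tau(u\cdot\na f)=-Q_\tau(uf)$. For $f\in H^1$ this is an integration by parts. Commutators acting on bounded functions are understood in this sense.
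\item Constants which depend on a time $T$ are nondecreasing in $T$.
\end{itemize}

\section{Proof of Theorem \ref{main}}\label{sec:main}

\subsection{Technical lemmas}
The first lemma is the observation of \cite{CN}, written in weak form. In this form it needs only one derivative of $u$, and it holds for both boundary conditions.

\begin{lemm}\label{key}
Let $u\in V^p$, $p\in(2,\infty]$, and $\Sigma=\na u+(\na u)^T$. If $f,g\in C^\infty(\overline\Omega)\cap D(A)$, then $u\cdot\na f\in D(\Lambda)$ and
\begin{equation}\label{key:id}
(u\cdot\na f,Ag)-(u\cdot\na Af,g)=\int_\Omega\Sigma\na f\cdot\na g\,dx.
\end{equation}
\end{lemm}

\begin{proof}
We have $u\cdot\na f\in H^1(\Omega)\cap C(\overline\Omega)$, which settles the first claim in the Neumann case. In the Dirichlet case $\na f$ is parallel to $n$ on $\pa\Omega$ and $u\cdot n=0$, so $u\cdot\na f\in H_0^1(\Omega)$. The same applies to $g$.

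Since $u$ is divergence-free and tangent, $-(u\cdot\na Af,g)=(Af,u\cdot\na g)$. By the first claim, Green's formula produces no boundary terms, and the left side of \eqref{key:id} equals
\[
\int_\Omega\na(u\cdot\na f)\cdot\na g+\na f\cdot\na(u\cdot\na g)\,dx=\int_\Omega\Sigma\na f\cdot\na g\,dx+\int_\Omega u\cdot\na(\na f\cdot\na g)\,dx.
\]
The last integral is zero.
\end{proof}

\begin{lemm}\label{heat}
Let $u\in V^p$, $p\in(2,\infty]$, $\sigma\in[0,1)$ and $f\in L^\infty(\Omega)$. For all $\tau>0$,
\begin{equation}\label{heat:est}
\|[u\cdot\na,P_\tau]f\|_{L^\infty}+\tau\|[u\cdot\na,AP_\tau]f\|_{L^\infty}\le C\tau^{\frac\sigma2-\frac1p}\|\na u\|_{L^p}[f]_\sigma.
\end{equation}
\end{lemm}

\begin{proof}
Fix $x\in\Omega$ and let $h(r)=(u\cdot\na P_rf,K_{\tau-r}(x,\cdot))$ for $0<r<\tau$. As $r\to\tau$, $h(r)$ tends to $u\cdot\na P_\tau f(x)$. As $r\to0$, $h(r)=-Q_{\tau-r}(uP_rf)(x)$ tends to $P_\tau(u\cdot\na f)(x)$. The derivative $h'(r)$ is the left side of \eqref{key:id} for the functions $P_rf$ and $K_{\tau-r}(x,\cdot)$. Hence
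\begin{equation}\label{duhamel}
[u\cdot\na,P_\tau]f=\int_0^\tau Q_{\tau-r}(\Sigma\na P_rf)\,dr=\tau\int_0^1Q_{\tau(1-\rho)}(\Sigma\na P_{\tau\rho}f)\,d\rho.
\end{equation}
By \eqref{PQ} and \eqref{grad}, the supremum of this function is at most
\[
C\|\na u\|_{L^p}[f]_\sigma\int_0^\tau(\tau-r)^{-\frac12-\frac1p}r^{\frac{\sigma-1}2}\,dr=C\tau^{\frac\sigma2-\frac1p}\|\na u\|_{L^p}[f]_\sigma.
\]
The integral converges because $p>2$.

Next, $\tau[u\cdot\na,AP_\tau]f=-\tau\pa_\tau[u\cdot\na,P_\tau]f$. Applying $\tau\pa_\tau$ to the last expression in \eqref{duhamel} gives three terms. One is the expression itself. In the other two, $Q_r$ is replaced by $r\pa_rQ_r$, or $\na P_rf$ is replaced by $r\na\Delta P_rf$. By \eqref{PQ} and \eqref{grad} with $k=3$, these replacements obey the same bounds.
\end{proof}

Lemma \ref{heat} yields a gain of almost one derivative for the temperature.

\begin{lemm}\label{gain}
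Let $u\in L^\infty([0,T];Y)$ and let $\theta$ be a weak solution of \eqref{lin}. Let $p\in(2,\infty)$, $\sigma\in[0,1)$ and $\sigma\le s<\sigma+1-\frac2p$. Then, for $t\in(0,T]$,
\[
[\theta(t)]_s\le[e^{-t\cL}\theta_0]_s+C_T\|\na u\|_{L^\infty([0,t];L^p)}\sup_{t'\le t}\,[\theta(t')]_\sigma.
\]
\end{lemm}

\begin{proof}
Fix $t$ and $\tau>0$, and put $g(t')=AP_\tau e^{-(t-t')\cL}\theta(t')$ for $t'\in[0,t]$. Because of \eqref{weak} and the factors $e^{-\tau\lambda_j}$, the function $g$ is Lipschitz in time with values in every $H^k(\Omega)$, and
\[
\pa_{t'}g=-AP_\tau e^{-(t-t')\cL}(u\cdot\na\theta).
\]
By \eqref{subord}, this means that
\[
\pa_{t'}g+u\cdot\na g=\int[u\cdot\na,AP_{\tau+r}]\theta(t')\,\eta_{t-t'}(dr).
\]
We integrate along the flow, apply \eqref{heat:est} and multiply by $\tau^{1-\frac s2}$. The number $\alpha=s-\sigma+\frac2p$ lies in $(0,1)$, and
\[
\tau^{1-\frac s2}(\tau+r)^{-1+\frac\sigma2-\frac1p}\le r^{-\frac\alpha2}.
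\]
Choosing $b\in(\alpha,1)$ in \eqref{moment}, we arrive at
\[
\tau^{1-\frac s2}\|AP_\tau\theta(t)\|_{L^\infty}\le[e^{-t\cL}\theta_0]_s+C\int_0^t\big(1+(t-t')^{-b}\big)\|\na u(t')\|_{L^p}[\theta(t')]_\sigma\,dt'.
\]
It remains to take the supremum over $\tau$.
\end{proof}

In Appendix 2 we show, with the help of this lemma, that \eqref{lin} has a unique weak solution, and that
\begin{equation}\label{max}
\|\theta(t)\|_{L^\infty}\le\|\theta_0\|_{L^\infty}.
\end{equation}

\begin{lemm}\label{holder}
Let $0<\gamma<\sigma<1$, and fix $p<\infty$ and $b$ such that
\begin{equation}\label{param}
\tfrac2p<\min\{1-\sigma,\sigma-\gamma\},\qquad1+\gamma-\sigma<b<1.
\end{equation}
Let $u\in L^\infty([0,T];Y)$, $\theta_0\in X^\sigma$, and $W(t)=1+\|u\|_{L^\infty([0,t];W^{1,p})}$. The weak solution of \eqref{lin} satisfies, for $t\in(0,T]$,
\begin{equation}\label{holder:est}
\|\theta(t)\|_{X^\sigma}\le C_TW(t)\|\theta_0\|_{X^\sigma},\qquad
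\|\theta(t)\|_{X^{1+\gamma}}\le C_T\big(t^{-b}+W(t)^2\big)\|\theta_0\|_{X^\sigma}.
\end{equation}
If $\theta_0\in X^{1+\gamma}$, then also $\|\theta(t)\|_{X^{1+\gamma}}\le C_TW(t)^2\|\theta_0\|_{X^{1+\gamma}}$.
\end{lemm}

\begin{proof}
Apply Lemma \ref{gain} with the pair $(\sigma,s)$ replaced by $(0,\sigma)$, and use \eqref{max}. Then apply it with the pair $(\sigma,1+\gamma)$. Both applications are allowed by \eqref{param}. The terms containing $\theta_0$ are bounded by \eqref{free}.
\end{proof}

The last lemma will be used at very small and at large scales. For $i\in\{1,2\}$ we write
\[
\cC_\tau f=[u\cdot\na,\pa_iP_\tau]f.
\]

\begin{lemm}\label{crude}
Let $u\in V^p$, $p\in(2,\infty)$, and $0<\gamma\le1-\frac2p$. Then
\begin{alignat}{2}
\|\cC_\tau f\|_{L^\infty}&\le C\tau^{\frac{\gamma-1}2}e^{-c\tau}\|u\|_{W^{1,p}}\|f\|_{X^{1+\gamma}},&\qquad&\tau>0,\label{crude1}\\
\|\cC_\tau f\|_{L^\infty}&\le Ce^{-c\tau}\|u\|_{W^{1,p}}\|f\|_{L^\infty},&&\tau\ge1.\label{crude2}
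\end{alignat}
\end{lemm}

\begin{proof}
The bound \eqref{crude2} follows from the last statement of Proposition \ref{kernel}. For \eqref{crude1} we treat the two terms of the commutator separately. The term $u\cdot\na\pa_iP_\tau f$ is bounded by \eqref{grad} with $k=2$ and $s=1+\gamma$.

For the other term, $W^{1,p}\subset C^\gamma(\overline\Omega)$ gives $u\cdot\na f\in C^\gamma(\overline\Omega)$. In the Dirichlet case this function vanishes on $\pa\Omega$, as in Lemma \ref{key}. Thus $\|u\cdot\na f\|_{X^\gamma}\le C\|u\|_{W^{1,p}}\|f\|_{X^{1+\gamma}}$, and \eqref{grad} with $k=1$ and $s=\gamma$ applies to $\pa_iP_\tau(u\cdot\na f)$.
\end{proof}

In the rest of this section $\gamma\in(0,\sigma)$, $p$ and $b$ are fixed as in \eqref{param}.

\subsection{Uniqueness}
Let $(u,\theta)$ and $(\bar u,\bar\theta)$ be solutions on $[0,T]$ with the same data, and put $v=u-\bar u$, $\vartheta=\theta-\bar\theta$. By Lemma \ref{holder}, $\na\theta$ and $\na\bar\theta$ belong to $L^1([0,T];L^\infty)$. We may therefore use \eqref{energy} with $g=-v\cdot\na\theta-\bar u\cdot\na\vartheta$. Since $(\bar u\cdot\na\vartheta,\vartheta)=0$, we get
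\[
\|\vartheta(t)\|_{L^2}^2\le2\int_0^t\|\na\theta\|_{L^\infty}\|v\|_{L^2}\|\vartheta\|_{L^2}\,dt'.
\]
For the velocity we follow \cite{Yud}. For every $q\in[2,\infty)$,
\[
\frac d{dt}\|v\|_{L^2}^2\le2\|\na u\|_{L^q}\|v\|_{L^\infty}^{\frac2q}\|v\|_{L^2}^{2-\frac2q}+2\|v\|_{L^2}\|\vartheta\|_{L^2}.
\]
Let $y=\|v\|_{L^2}^2+\|\vartheta\|_{L^2}^2$ and $m=1+\|\na\theta\|_{L^\infty}\in L^1(0,T)$. By \eqref{CZ} there is $M$, independent of $q$, such that
\[
y(t)\le z(t):=\eps+\int_0^t\big(my+Mq\,y^{1-\frac1q}\big)\,dt'\qquad\text{for all }\eps>0.
\]
Then $(z^{1/q})'\le q^{-1}mz^{1/q}+M$. Integrating and letting $\eps\to0$ gives $y(t)\le(Mt)^q\exp\|m\|_{L^1}$. Letting $q\to\infty$ shows that $y=0$ for $t\le\frac1{2M}$. Finitely many repetitions cover $[0,T]$.

\subsection{Local existence}\label{sec:local}
Let $M=\|u_0\|_Y+1$ and $T\le1$. The set
\[
\mathcal K=\{u\in C([0,T];L^2):\ u(t)\in Y\text{ and }\|u(t)\|_Y\le M\text{ for all }t\}
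\]
is closed and convex. For $u\in\mathcal K$, let $\theta[u]$ be the weak solution of \eqref{lin}. By Lemma \ref{holder}, Theorem \ref{yud} applies with the force $\theta[u]e_2$ and the datum $u_0$. Call its solution $\Psi(u)$. From \eqref{vort} and \eqref{holder:est},
\[
\|\Psi(u)(t)\|_Y\le\|u_0\|_Y+C\big(T^{1-b}+TM^2\big)\|\theta_0\|_{X^\sigma}.
\]
So $\Psi(\mathcal K)\subset\mathcal K$ for a time $T>0$ which depends only on upper bounds for $\|u_0\|_Y$ and $\|\theta_0\|_{X^\sigma}$.

The elements of $\Psi(\mathcal K)$ are uniformly bounded in $H^1$ and uniformly Lipschitz in time with values in $L^2$. Hence $\Psi(\mathcal K)$ is precompact in $C([0,T];L^2)$.

Suppose that $u^k\to u$ in $\mathcal K$. Every weak-$*$ limit point of $\theta[u^k]$ is a weak solution of \eqref{lin}, so it equals $\theta[u]$. Every limit point of $\Psi(u^k)$ then solves the Euler equations with force $\theta[u]e_2$, so it equals $\Psi(u)$. Thus $\Psi$ is continuous. Schauder's theorem provides a fixed point, which gives a solution of \eqref{EB} on $[0,T]$.

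\subsection{Global existence}\label{sec:global}
Let $[0,T^*)$ be the maximal interval of existence, and let $W$ be as in Lemma \ref{holder}.

{\bf Step 1.} The modified vorticity. For $\eps\ge0$ put
\[
\cR_\eps\theta=\int\pa_1P_{\tau+\eps}\theta\,U(d\tau),\qquad\cH_\eps=\int\cC_{\tau+\eps}\theta\,U(d\tau),
\]
where $i=1$ in the definition of $\cC_\tau$. We write $\cR=\cR_0$ and $\cH=\cH_0$.

On compact subintervals of $(0,T^*)$, $\theta$ is bounded in $X^{1+\gamma}$. By \eqref{grad} and \eqref{crude1}, both integrands are then dominated by $C\tau^{\frac{\gamma-1}2}e^{-c\tau}$, uniformly in $\eps$. This function is $U$-integrable by \eqref{U2}. Hence $\cR_\eps\theta\to\cR\theta$ and $\cH_\eps\to\cH$ pointwise and boundedly as $\eps\to0$. Moreover $\pa_1P_\eps\theta\to\pa_1\theta$ uniformly, because $\int_0^\eps\|\na^3P_r\theta\|_{L^\infty}\,dr\le C\eps^{\gamma/2}$.

For $\eps>0$, \eqref{subord} gives
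\[
\cR_\eps\theta=\sum_{\lambda_j>0}\frac{e^{-\eps\lambda_j}}{\Phi(\lambda_j)}\,\theta_j\,\pa_1\phi_j.
\]
This function is smooth in $x$ and Lipschitz in $t$. An eigenfunction with $\lambda_j=0$ is constant, so \eqref{weak} implies
\[
(\pa_t+u\cdot\na)\cR_\eps\theta=-\pa_1P_\eps\theta+\cH_\eps.
\]
We integrate along the flow, let $\eps\to0$, and add the vorticity formula in \eqref{vort}. The terms $\pa_1\theta$ cancel. Thus $\Gamma=\omega+\cR\theta$ satisfies
\begin{equation}\label{Gamma}
\Gamma(t)\circ Z_t=\Gamma(t_0)\circ Z_{t_0}+\int_{t_0}^t\cH(t')\circ Z_{t'}\,dt',\qquad0<t_0<t<T^*.
\end{equation}

{\bf Step 2.} The source term. Assume that $T^*<\infty$ and take $t_0=T^*/2$. From now on, constants may depend on the solution up to time $t_0$ and on $T^*$, but not on $t\in[t_0,T^*)$. By \eqref{max} and \eqref{holder:est},
\begin{equation}\label{three}
\|\theta(t)\|_{L^\infty}\le C,\qquad\|\theta(t)\|_{X^\sigma}\le CW(t),\qquad\|\theta(t)\|_{X^{1+\gamma}}\le CW(t)^2.
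\end{equation}
Fix $t$ and $N\ge1$. We split the integral defining $\cH$ at $\tau=N^{-2}$ and $\tau=1$, and estimate each part in $L^p$.

By \eqref{crude1}, \eqref{U2} and \eqref{three}, the range $(0,N^{-2}]$ contributes at most $CN^{-\gamma/2}W^3$. By \eqref{crude2}, the range $(1,\infty)$ contributes at most $CW$. Finally, \eqref{U1} and the monotonicity of $\ell$ show that the restriction of $U/(e\,\ell(N))$ to $(N^{-2},1]$ satisfies the hypothesis of Theorem \ref{comm}. This range therefore contributes at most $C\ell(N)W$. The choice $N=W^{4/\gamma}$ gives
\begin{equation}\label{H}
\|\cH(t)\|_{L^p}\le CW(t)\,\ell\big(W(t)^{4/\gamma}\big).
\end{equation}

{\bf Step 3.} Continuation. By \eqref{grad}, \eqref{U2} and \eqref{three},
\[
\|\cR\theta(t)\|_{L^\infty}\le C[\theta(t)]_{\sigma/2}\le C[\theta(t)]_0^{\frac12}[\theta(t)]_\sigma^{\frac12}\le CW(t)^{\frac12}.
\]
The norm $\|u(t)\|_{L^2}$ is bounded by \eqref{vort} and \eqref{max}. Since the flow preserves measure and $W$ is nondecreasing, \eqref{CZ}, \eqref{Gamma} and \eqref{H} yield
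\[
W(t)\le C+CW(t)^{\frac12}+C\int_{t_0}^tW\,\ell(W^{4/\gamma})\,dt'.
\]
The square root is absorbed by Young's inequality. Hence $W(t)\le z(t):=C+C\int_{t_0}^tW\ell(W^{4/\gamma})\,dt'$, and $z'\le Cz\,\ell(z^{4/\gamma})$. By \eqref{adm},
\[
\int_1^\infty\frac{dz}{z\,\ell(z^{4/\gamma})}=\frac\gamma4\int_1^\infty\frac{d\xi}{\xi\,\ell(\xi)}=\infty.
\]
So $z$, and with it $W$, is bounded on $[t_0,T^*)$.

Now \eqref{three} bounds $\|\theta(t)\|_{X^\sigma}$ and $\|\na\theta(t)\|_{L^\infty}$ on $[t_0,T^*)$, and then \eqref{vort} bounds $\|u(t)\|_Y$. Section \ref{sec:local}, applied at a time close to $T^*$, extends the solution beyond $T^*$. This contradiction shows that $T^*=\infty$.

{\bf Step 4.} Regularity. Lemma \ref{holder} gives $\theta\in L^\infty([0,T];X^\sigma)\cap L^1([0,T];X^{1+\gamma})$ for every $\gamma<\sigma$. In particular, for any $t_0>0$, $\theta(t_0/2)$ belongs to $X^{\sigma'}$ for all $\sigma'<1$. Applying the lemma again from the time $t_0/2$ completes the proof of part 1.

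Under the hypotheses of part 2 we may take any $\sigma\in(\gamma,1)$, and the last statement of Lemma \ref{holder} gives $\theta\in L^\infty([0,T];X^{1+\gamma})$. By \eqref{vort},
\[
\omega(t)=\omega_0\circ Z_t^{-1}+\int_0^t\pa_1\theta(t')\circ Z_{t'}\circ Z_t^{-1}\,dt'.
\]
The flow and its inverse are H\"older continuous, so $\omega\in L^\infty([0,T];C^\delta(\overline\Omega))$ for some $\delta>0$. The Schauder estimate $\|u\|_{C^{1+\delta}}\le C(\|u\|_{L^2}+\|\omega\|_{C^\delta})$ shows that $u$ is Lipschitz in space, uniformly in time. Hence $Z_t$ and $Z_t^{-1}$ are uniformly Lipschitz. The same formula now gives $\omega\in L^\infty([0,T];C^\gamma(\overline\Omega))$, and so $u\in L^\infty([0,T];C^{1+\gamma}(\overline\Omega))$. \qed

\section{Proof of Theorem \ref{growth}}\label{sec:growth}

For $\cL=\kappa\Lambda$ we have $U(d\tau)=\kappa^{-1}(\pi\tau)^{-1/2}d\tau$. Therefore $\cR=\kappa^{-1}\pa_1\Lambda^{-1}$ and $\cH=[u\cdot\na,\cR]\theta$. Let $p\in(2,\infty)$ be arbitrary. For $t>0$ we have $\theta(t)\in X^{3/2}$, so Theorem \ref{comm} and \eqref{max} give
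\[
\|\cR\theta(t)\|_{L^p}\le\frac C\kappa\|\theta_0\|_{L^\infty},\qquad\|\cH(t)\|_{L^p}\le\frac C\kappa\|\theta_0\|_{L^\infty}\|u(t)\|_{W^{1,p}},
\]
with $C=C(\Omega,p)$. We take $L^p$ norms in \eqref{Gamma} and let $t_0\to0$. Since $\na\theta\in L^1([0,1];L^\infty)$, \eqref{vort} implies $\|\omega(t_0)\|_{L^p}\to\|\omega_0\|_{L^p}$. Thus
\[
\|\omega(t)\|_{L^p}\le\|\omega_0\|_{L^p}+\frac C\kappa\|\theta_0\|_{L^\infty}\Big(1+\int_0^t\|u\|_{W^{1,p}}\,dt'\Big).
\]
In addition, $\|u(t)\|_{L^2}\le\|u_0\|_{L^2}+Ct\|\theta_0\|_{L^\infty}$. The theorem follows from \eqref{CZ} and Gr\"onwall's inequality. \qed

\section{Proof of Theorem \ref{comm}}\label{sec:comm}

We need the corresponding estimate in the plane. It belongs to the theory of Calder\'on commutators, and for the Riesz transform it is stated in \cite{Ye}. We give the standard argument for a general multiplier.

Call $\varsigma(\eta,\zeta)$ a Coifman--Meyer symbol if it is smooth away from the origin of $\R^4$ and $|\na^k\varsigma|\le C_k(|\eta|+|\zeta|)^{-k}$ for all $k\ge0$. The bilinear Fourier multiplier with such a symbol is bounded from $L^p\times L^\infty$ to $L^p$ for $1<p<\infty$, with a norm controlled by $p$ and the constants $C_k$ (\cite{CM}, \cite[Chapter 2]{MS}).

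\begin{lemm}\label{plane}
Let $m$ be a Schwartz function with $|\na^km(\xi)|\le C_k|\xi|^{-k}$ for all $k\ge0$, and let $p\in(2,\infty)$. Let $v\in W^{1,p}(\R^2)$ be divergence-free and let $f\in L^\infty(\R^2)$, both with compact support. Then
\[
\|[v\cdot\na,m(D)]f\|_{L^p(\R^2)}\le C\|\na v\|_{L^p(\R^2)}\|f\|_{L^\infty(\R^2)},
\]
where $C$ depends only on $p$ and the constants $C_k$.
\end{lemm}

\begin{proof}
If $\check m$ is the convolution kernel of $m(D)$, the commutator equals $\int(v(x)-v(y))\cdot\na\check m(x-y)f(y)\,dy$. By mollification we may therefore assume that $v$ and $f$ are smooth. On the Fourier side, the commutator is the bilinear expression with integrand
\[
i\,\hat v(\eta)\cdot\zeta\,\big(m(\zeta)-m(\eta+\zeta)\big)\hat f(\zeta).
\]
Let $\Delta_j$, $j\in\mathbb Z$, be Littlewood--Paley projections onto $2^{j-1}\le|\xi|\le2^{j+1}$, and let $S_j=\sum_{k\le j}\Delta_k$. Let $\chi_1$ and $\chi_2$ be the symbols of the paraproducts $\sum_jS_{j-4}v\,\Delta_jf$ and $\sum_j\Delta_jv\,S_{j-4}f$, and let $\chi_3=1-\chi_1-\chi_2$. All three are Coifman--Meyer symbols.

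On the support of $\chi_1$ we have $|\eta|\le|\zeta|/4$. This part of the commutator is a sum of operators acting on $(\pa_lv_k,f)$ with the Coifman--Meyer symbols
\[
-\chi_1\zeta_k\int_0^1\pa_lm(\zeta+r\eta)\,dr.
\]
On the support of $1-\chi_1$ we have $|\zeta|\le C|\eta|$, and we write $i\hat v_k=\sum_l\eta_l|\eta|^{-2}\widehat{\pa_lv_k}$. The term containing $m(\eta+\zeta)$ is obtained by applying $m(D)$, which is bounded on $L^p$, to operators with the Coifman--Meyer symbols $(1-\chi_1)\zeta_k\eta_l|\eta|^{-2}$. The term containing $\chi_3m(\zeta)$ has the Coifman--Meyer symbols $\chi_3m(\zeta)\zeta_k\eta_l|\eta|^{-2}$, since $|\eta|$ and $|\zeta|$ are comparable on the support of $\chi_3$.

What remains is $\sum_j\Delta_jv\cdot\na S_{j-4}m(D)f$. Its $j$th term has frequencies of size $2^j$, and
\[
\|\na S_{j-4}m(D)f\|_{L^\infty}\le C\sum_{k\le j}2^k\|f\|_{L^\infty}\le C2^j\|f\|_{L^\infty}.
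\]
By the Littlewood--Paley inequalities, its $L^p$ norm is at most
\[
C\Big\|\Big(\sum_j4^j|\Delta_jv|^2\Big)^{\frac12}\Big\|_{L^p}\|f\|_{L^\infty}\le C\|\na v\|_{L^p}\|f\|_{L^\infty}.\qedhere
\]
\end{proof}

We now prove Theorem \ref{comm}. Normalize $\|f\|_{L^\infty}=1$, extend $f$ by zero outside $\Omega$, and fix a component $i$. For a bounded vector field $w$ define
\[
\cC^w_\tau(x)=\int_\Omega\big(w(x)\cdot\na_x+w(y)\cdot\na_y\big)\pa_{x_i}K_\tau(x,y)\,f(y)\,dy.
\]
Define $\cG_\tau^w$ and $\cJ_\tau^w$ by the same formula, with $G_\tau(x-y)$ and $J_\tau(x,y)$ in place of $K_\tau(x,y)$. These expressions are linear in $w$, and
\[
[u\cdot\na,R_i]f=\int\cC_\tau^u\,\mu(d\tau)=\int\cG^u_\tau\,\mu(d\tau)+\int\cJ^u_\tau\,\mu(d\tau).
\]
Summing the hypothesis on $\mu$ over dyadic intervals gives, for $\eps,\rho>0$ and $k\ge0$,
\begin{equation}\label{mu}
\int\tau^{\eps-\frac12}\,\mu(d\tau)\le C_\eps,\qquad
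\int(\tau\rho^2)^ke^{-\tau\rho^2}\mu(d\tau)\le\frac{C_k}\rho,\qquad
\int\tau^{-2}e^{-c\rho^2/\tau}\mu(d\tau)\le\frac C{\rho^3}.
\end{equation}
Because $\pa\Omega$ is a finite union of smooth closed curves,
\begin{equation}\label{strip}
|\{z\in B(x,\rho):d(z)\le h\}|\le Ch\rho\qquad\text{for all }x\in\R^2\text{ and }h,\rho>0.
\end{equation}
In particular,
\begin{equation}\label{layer}
\|e^{-cd^2/\tau}\|_{L^p(\Omega)}\le C\tau^{\frac1{2p}},\qquad\int_{B(x,\rho)}d(z)^{-\frac12}\,dz\le C\rho^{\frac32}.
\end{equation}

{\bf Step 1.} The free part. The field $u$ has zero flux through each component of $\pa\Omega$, so $u=\na^\perp\psi$ with $\psi\in W^{2,p}(\Omega)$ of mean zero. Extending $\psi$, we extend $u$ to a compactly supported divergence-free field with $\|u\|_{W^{1,p}(\R^2)}\le C\|u\|_{W^{1,p}(\Omega)}$. Then
\[
\int\cG_\tau^u\,\mu(d\tau)=[u\cdot\na,m(D)]f\quad\text{in }\Omega,\qquad m(\xi)=\sqrt{-1}\,\xi_i\int e^{-\tau|\xi|^2}\mu(d\tau).
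\]
By \eqref{mu}, $m$ satisfies the hypothesis of Lemma \ref{plane} with absolute constants. So this part is bounded in $L^p$ by $C\|u\|_{W^{1,p}}$.

We also obtain the first inequality in \eqref{comm:est}. Indeed, \eqref{J} gives
\[
|R_if-m(D)f|\le C\int\tau^{-\frac12}e^{-cd^2/\tau}\,\mu(d\tau)\qquad\text{in }\Omega.
\]
The right side is bounded in $L^p(\Omega)$ by \eqref{layer} and \eqref{mu}, and $m(D)f$ is bounded in $L^p$ by Mikhlin's theorem.

{\bf Step 2.} The boundary part for one smooth tangent field. Fix $\psi_0\in C_c^\infty(\R^2)$ with $\psi_0=0$ and $|\na\psi_0|=1$ on $\pa\Omega$. The field $v=\na^\perp\psi_0$ is smooth and divergence-free, and on $\pa\Omega$ it is a unit tangent vector.

Let $E=[v\cdot\na,P_\tau]f$ with $\tau\le1$. Lemma \ref{heat}, with $p=\infty$ and $\sigma=0$, gives $\|E\|_{L^\infty}\le C$. Estimating the two terms of $E$ separately by \eqref{K} gives $\|E\|_{C^k}\le C_k\tau^{-\frac{k+1}2}$. Interpolating, we find
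\[
\|\na E\|_{L^\infty}\le C_k\tau^{-\frac12-\frac1{2k}}\qquad\text{for all }k\ge1.
\]
Now $\cC_\tau^v=\pa_iE-\pa_iv\cdot\na P_\tau f$, and
\[
|\cG^v_\tau(x)|\le\int|v(x)-v(y)|\,|\na^2G_\tau(x-y)|\,dy\le C\tau^{-\frac12}.
\]
It follows that $|\cJ_\tau^v|\le C_\eps\tau^{-\frac12-\eps}$ for every $\eps>0$. On the other hand, \eqref{J} gives $|\cJ^v_\tau|\le C\tau^{-1}e^{-cd^2/\tau}$. The geometric mean of these two bounds, with weights $1-2\eps$ and $2\eps$, yields
\[
|\cJ_\tau^v|\le C_\eps\tau^{-\frac12-2\eps}e^{-2\eps cd^2/\tau}.
\]
We take $\eps=\frac1{8p}$. By \eqref{layer} and \eqref{mu},
\begin{equation}\label{Jv}
\int\|\cJ_\tau^v\|_{L^p}\,\mu(d\tau)\le C\int\tau^{\frac1{4p}-\frac12}\,\mu(d\tau)\le C.
\end{equation}

{\bf Step 3.} Reduction to that field. Put $g=|\na u|+\|u\|_{L^\infty}|\na v|$ on $\R^2$, so that $\|g\|_{L^p(\R^2)}\le C\|u\|_{W^{1,p}(\Omega)}$. Fix $q\in(2,p)$. For $x\in\Omega$ and $k\ge1$ define
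\[
\rho_k(x)=2^kd(x),\qquad h_k(x)=\Big(\rho_k(x)^{-2}\int_{B(x,\rho_k(x))}g^q\,dz\Big)^{\frac1q}.
\]
Fix $x\in\Omega$ and a point $\bar x\in\pa\Omega$ with $|x-\bar x|=d(x)$. Since $u$ is tangent, $u(\bar x)=c_xv(\bar x)$ for a number $c_x$ with $|c_x|\le\|u\|_{L^\infty}$. The field $w=u-c_xv$ vanishes at $\bar x$, and $|\na w|\le g$.

The sets
\[
\Omega_k=\{y\in\Omega:\tfrac12\rho_k\le|x-y|+d(x)<\rho_k\},\qquad k\ge1,
\]
partition $\Omega$, and $|\Omega_k|\le\pi\rho_k^2$. If $y\in\Omega_k$, then $x$, $\bar x$ and $y$ lie in $B(x,\rho_k)$. Morrey's inequality in this disc gives
\[
|w(x)|+|w(y)|\le C\rho_kh_k(x).
\]
For the same $y$, \eqref{J} and \eqref{mu} give $\int|\na_{x,y}\pa_{x_i}J_\tau(x,y)|\,\mu(d\tau)\le C\rho_k^{-3}$. We integrate over $\Omega_k$ and sum over $k$. Since $\cJ^u_\tau=\cJ_\tau^w+c_x\cJ_\tau^v$, we obtain
\begin{equation}\label{Ju}
\int|\cJ_\tau^u(x)|\,\mu(d\tau)\le C\sum_{k\ge1}h_k(x)+\|u\|_{L^\infty}\int|\cJ^v_\tau(x)|\,\mu(d\tau),\qquad x\in\Omega.
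\end{equation}

{\bf Step 4.} Summation. We claim that
\begin{equation}\label{hardy}
\|h_k\|_{L^p(\Omega)}^p\le C2^{-k}\|g\|^p_{L^p(\R^2)}.
\end{equation}
Let $\delta=\frac{p-q}{2q}$. H\"older's inequality with exponents $\frac pq$ and $\frac p{p-q}$, together with the second bound in \eqref{layer}, gives
\[
h_k(x)^p\le C\rho_k(x)^{-2-\delta}\int_{B(x,\rho_k(x))}g(z)^pd(z)^\delta\,dz.
\]
We integrate over $x\in\Omega$ and exchange the integrals. For fixed $z$ and $\rho\in2^{\mathbb Z}$, consider the points $x$ with $\rho/2<\rho_k(x)\le\rho$ and $z\in B(x,\rho_k(x))$. They satisfy $x\in B(z,\rho)$ and $d(x)\le2^{-k}\rho$. By \eqref{strip} they form a set of measure at most $C2^{-k}\rho^2$. This set is empty unless $d(z)\le2\rho$. Therefore
\[
\|h_k\|_{L^p(\Omega)}^p\le C2^{-k}\int_{\R^2}g(z)^p\sum_{\rho\in2^{\mathbb Z},\ 2\rho\ge d(z)}\Big(\frac{d(z)}\rho\Big)^\delta dz.
\]
The geometric sum is bounded, which proves \eqref{hardy}. Step 1, \eqref{Jv}, \eqref{Ju} and \eqref{hardy} give the second inequality in \eqref{comm:est}.

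{\bf Step 5.} The Riesz transform. Let $f\in X^s$ with $s\in(1,2)$. By \eqref{grad} and the proof of \eqref{crude1}, the integrals in $\tau$ which define $\na\Lambda^{-1}f$ and the two terms of $[u\cdot\na,\na\Lambda^{-1}]f$ converge absolutely in $L^\infty$. The range $\tau>1$ is controlled by \eqref{PQ} and \eqref{crude2}. For the range $\tau\le1$ we apply \eqref{comm:est} with $\mu(d\tau)=\frac12\tau^{-1/2}\mathbf 1_{[\eps,1]}(\tau)\,d\tau$ and let $\eps\to0$. \qed

\section{Appendix 1: Heat kernel bounds}

\begin{proof}[Proof of Proposition \ref{kernel}]
For $j=k=0$, \eqref{K} is the Gaussian upper bound. It follows from $0\le K_\tau\le G_\tau$ in the Dirichlet case, and it is \cite[Theorem 3.2.9]{Dav} in the Neumann case.

For $j=k=0$, \eqref{J} is a form of Kac's principle of not feeling the boundary. Fix $x\in\Omega$ and write $d=d(x)$. Taking a geometric mean with the Gaussian bound, we see that it suffices to prove
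\begin{equation}\label{kac}
|J_\tau(x,y)|\le C\tau^{-1}e^{-cd^2/\tau}.
\end{equation}
This is clear if $\tau>d^2$, so let $\tau\le d^2$. For $|y-x|\ge d/2$ and $0<r\le\tau$, the Gaussian bounds give
\[
|J_r(x,y)|\le Cr^{-1}e^{-2cd^2/r}\le Cd^{-2}e^{-cd^2/r}\le C\tau^{-1}e^{-cd^2/\tau}.
\]
The function $(r,y)\mapsto J_r(x,y)$, extended by zero to $r\le0$, solves the heat equation in the sense of distributions in $\R\times\Omega$. Hence it is smooth there. The maximum principle in $[0,\tau]\times B(x,d/2)$ gives \eqref{kac} for the remaining $y$.

We turn to derivatives. Elliptic regularity gives $\|P_\tau f\|_{H^{2N}}\le C_N\tau^{-N}\|f\|_{L^2}$ for $\tau\le1$ and all $N$. By the Gagliardo--Nirenberg inequality, $\|\na^jP_\tau f\|_{L^\infty}\le C\tau^{-\frac{1+j}2}\|f\|_{L^2}$. Equivalently, $\|\na_x^jK_\tau(x,\cdot)\|_{L^2}\le C\tau^{-\frac{1+j}2}$. The identity $K_\tau(x,y)=(K_{\tau/2}(x,\cdot),K_{\tau/2}(y,\cdot))$ then yields
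\begin{equation}\label{flat}
|\na_x^j\na_y^kK_\tau|+|\na_x^j\na_y^kJ_\tau|\le C\tau^{-1-\frac{j+k}2}.
\end{equation}
Each $x\in\Omega$ is the vertex of a circular sector $\mathcal S_x\subset\Omega$ with a fixed aperture and radius $c\sqrt\tau$. We rescale $\mathcal S_x\times\mathcal S_y$ to unit size and apply the inequality
\[
\|F\|_{C^N}\le C\|F\|_{C^0}^{\frac12}\|F\|_{C^{2N}}^{\frac12}
\]
to $F=\tau K_\tau$ and to $F=\tau J_\tau$. The last factor is bounded by \eqref{flat}, and the first is controlled by the case $j=k=0$. This proves \eqref{K} and \eqref{J}, with a smaller $c$.

Finally, for $\tau\ge1$,
\[
\na_x^j\na_y^kK_\tau(x,y)=\big(P_{\tau-1}\na_x^jK_{1/2}(x,\cdot),\na_y^kK_{1/2}(y,\cdot)\big).
\]
If $j+k\ge1$, one of the two factors is orthogonal to $\ker A$, which contains only constants. The exponential decay follows from the spectral gap.
\end{proof}

\section{Appendix 2: The linear temperature equation}

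\begin{prop}
Let $\cL$ be admissible, $u\in L^\infty([0,T];Y)$ and $\theta_0\in L^\infty(\Omega)$. Then \eqref{lin} has a unique weak solution, and it satisfies \eqref{max}.
\end{prop}

\begin{proof}
1. (Existence) For $h>0$ we replace $\cL$ by $h^{-1}(I-e^{-h\cL})$ and write the equation along the flow:
\[
\theta^h(t)\circ Z_t=e^{-t/h}\theta_0+\frac1h\int_0^te^{-(t-t')/h}\big(e^{-h\cL}\theta^h(t')\big)\circ Z_{t'}\,dt'.
\]
Recall that $e^{-h\cL}$ is a contraction of $L^\infty$. Hence this is a fixed point problem in the closed ball of radius $\|\theta_0\|_{L^\infty}$ of $L^\infty([0,T]\times\Omega)$, for a map with Lipschitz constant at most $1-e^{-T/h}$. So it has a solution $\theta^h$ in that ball.

Since $Z_t$ preserves measure, $\theta^h_j(t)=(\theta^h(t)\circ Z_t,\phi_j\circ Z_t)$. Differentiating, we find that $\theta^h$ satisfies \eqref{weak} with $h^{-1}(1-e^{-h\Phi(\lambda_j)})$ in place of $\Phi(\lambda_j)$. In particular, for each $j$ the functions $\theta_j^h$ are Lipschitz uniformly in $h$. Along a sequence $h\to0$, $\theta^h(t)$ therefore converges weak-$*$ for every $t$. The limit satisfies \eqref{weak} and \eqref{max}.

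2. (Uniqueness) Let $\theta$ be a weak solution with $\theta_0=0$. We apply Lemma \ref{gain} with $p=16$, first with $(\sigma,s)=(0,\frac12)$ and then with $(\sigma,s)=(\frac12,\frac54)$. This shows that $\na\theta$ is bounded. Now \eqref{energy} applies with $g=-u\cdot\na\theta$. Since $(u\cdot\na\theta,\theta)=0$, we conclude that $\theta=0$.
\end{proof}

\end{document}
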